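\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textsc{Random triangulations \& growth-fragmentations:\\ a random walk proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Curien and Kortchemski proved that the lengths of the cycles met at successive heights in a Boltzmann triangulation with a long boundary converge, after rescaling, to a self-similar growth-fragmentation. We give a short proof of this invariance principle, which yields it in $\ell^{5/2}$ as well as in $\ell^3$. The only result on maps that we use is the formula for the partition function. It leads to a many-to-one formula comparing every branch of the peeling exploration with a single random walk. All the estimates then follow from the convergence of this walk to a stable process.
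\end{abstract}

\section{Introduction}

A random planar map can be revealed one face at a time, in such a way that the unexplored regions remain independent random maps. This is the \emph{peeling process} of Watabiki \cite{Wat} and Angel \cite{Ang}. By letting it branch, Bertoin, Curien and Kortchemski \cite{BCK} discovered that a growth-fragmentation appears when a large triangulation is sliced at all heights. The same process was later found in the Brownian disk \cite{LGR}, and its relatives in maps with large degrees \cite{BBCK} and in Brownian cone excursions \cite{DPW}. Our purpose is to give a simpler proof of the main theorem of \cite{BCK}.

We first fix the notation. A \emph{triangulation of the $p$-gon} is a finite rooted planar map, with loops and multiple edges allowed, in which the face to the right of the root edge (the external face) is bounded by a simple cycle of length $p$ and all other faces are triangles. A single edge counts as a triangulation of the $2$-gon, called \emph{trivial}. The \emph{Boltzmann law} $\P^{(p)}$ gives a triangulation of the $p$-gon with $n$ inner vertices a probability proportional to $(12\sqrt3)^{-n}$.

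The \emph{height} of a vertex is its graph distance to the boundary. The ball $B_0$ is the boundary itself. For an integer $r\geq1$, the ball $B_r$ is assembled from the external face and the triangles having a vertex of height less than $r$, glued along the edges having an endpoint of height less than $r$. Thus, as in \cite{BCK}, an edge with both ends at height $r$ and a triangle of $B_r$ on each side is opened into a $2$-gon. The boundaries of the remaining faces of $B_r$ are the \emph{cycles at height $r$}. For real $r\geq 0$, we write $\mathbf L^{(p)}(r)$ for the lengths of the cycles at height $\lfloor r\rfloor$ under $\P^{(p)}$, ranked in non-increasing order and completed with zeros.

\paragraph{Main result.} Let $\xi$ be the L\'evy process with $\E[\e^{q\xi(u)}]=\e^{u\Psi(q)}$, where
\[
\Psi(q)=-\frac83q+\int_{1/2}^1\big(x^q-1+q(1-x)\big)\big(x(1-x)\big)^{-5/2}\,\dd x .
\]
It has no positive jumps and drifts to $-\infty$. The self-similar Feller process $X$ started from $x>0$ is defined by
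\begin{equation}\label{eq:X}
X\Big(\int_0^u\big(x\e^{\xi(v)}\big)^{1/2}\dd v\Big)=x\e^{\xi(u)},\qquad u\geq0,
\end{equation}
and equals $0$ at all later times. Start from one cell whose size evolves as $X$ started from $1$. Whenever the size of a cell jumps by $-y$, a daughter cell is born, and its size evolves independently as $X$ started from $y$. The \emph{growth-fragmentation} $\mathbf X(t)$ is the ranked sequence of the sizes of the cells at time $t$, see \cite{BeGF}. Finally, let $\ell_q^\downarrow$ be the set of non-increasing nonnegative sequences in $\ell^q$, and put
\[
\st=\frac{\sqrt3}{8\sqrt\pi},\qquad \sa=\frac1{2\sqrt3}.
\]

\begin{theorem}\label{thm:main}
For the Skorokhod $J_1$ topology on c\`adl\`ag paths with values in $\ell^\downarrow_{5/2}$, and a fortiori in $\ell_3^\downarrow$,
\[
\Big(\frac1p\,\mathbf L^{(p)}(r\sqrt p);\ r\geq0\Big)\quad\xrightarrow[p\to\infty]{(d)}\quad\Big(\mathbf X\Big(\frac{2\st}{\sa}\,r\Big);\ r\geq0\Big).
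\]
\end{theorem}

The statement in $\ell^\downarrow_3$ is \cite[Theorem 1]{BCK}; the companion result on Hausdorff distances, \cite[Theorem 2]{BCK}, is not considered here. We keep the general plan of \cite{BCK}: peel by layers, follow the locally largest cycles, discard what lies beyond a cycle of length at most $\eps p$, and argue by induction along the genealogy of cells.

This plan has three substantial steps, and \cite{BCK} uses different tools for each. The limit of the locally largest cycle is obtained by checking the hypotheses of the invariance principle for Markov chains of \cite{BK}. Heights are imported from the analysis, by Curien and Le Gall \cite[Section 4]{CLG}, of the layers of the uniform infinite planar triangulation (UIPT). The discarded cycles are controlled by a cubic martingale, which is the density of the UIPT, and by an estimate on a walk conditioned to stay positive. We replace all these tools by one elementary identity.

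\paragraph{A many-to-one formula.} Let $Z(m)$ be the partition function of the $m$-gon, and give a cycle of length $m$ the weight $\varphi(m)=12^m/Z(m)$, which is of order $m^{5/2}$. With these weights the partition functions cancel along each branch of the exploration. What remains is a random walk with independent increments, killed when it leaves the positive integers (Proposition \ref{prop:mto}). The locally largest cycle corresponds to the paths that never lose half of their value in one step. The total weight is a supermartingale because the walk is killed. The discarded cycles are light because the walk is unlikely to visit $[1,\eps p]$ before it jumps over $0$.

The description of perimeters by Doob transforms of this walk is due to Curien and Le Gall \cite{CLG} and Budd \cite{Bud}. Its use for the locally largest cycle is sketched, by way of the UIPT, in the last remark of \cite[Section 2.6]{BCK}. A simpler treatment of this step, based on spinal decompositions, is given in \cite{BBCK} for maps with large degrees, and our identification of $\Psi$ is close to arguments used in the continuum in \cite{LGR,DPW}. Many-to-one formulas and supermartingales of this kind also underlie the general limit theorems for Markov branching processes in \cite{Dad,BCR}, where time counts generations rather than distances in a map. The advantage of the weight $\varphi$ is that the supermartingale inequality needs no computation and holds for all lengths, however small.

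\paragraph{Layers as a queue.} Along a branch, the boundary of the unexplored region is a queue. Its two ends perform random walks with the same drift $\sa$, and a layer is completed when the initial content of the queue has been used up. A layer of length $m$ should therefore take about $m/\sa$ steps, as understood in \cite{Ang} and proved for the UIPT in \cite{CLG}. Keeping track of two boundary walks is standard in the study of percolation on maps, see for instance \cite{AC}. We observe that the mere tightness of these two walks in the Skorokhod space gives the estimate on layers, and that the many-to-one formula extends it to all branches at once (Proposition \ref{prop:height}). We are not aware of an earlier use of this argument.

\medskip
Section \ref{sec:peel} introduces the exploration and the walk, and treats the locally largest cycle. Section \ref{sec:cut} deals with heights and with the discarded cycles. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Apart from formula \eqref{eq:Z}, we only use textbook facts on L\'evy processes and weak convergence.

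\section{Branching peeling and a random walk}\label{sec:peel}

In this section we encode a triangulation by a tree, and compare the branches of this tree with a random walk.

\subsection{Enumeration}

Let $Z(m)$ be the sum of the weights $(12\sqrt3)^{-n}$ of all triangulations of the $m$-gon. By \cite{Kri}, see also \cite[Section 6.1]{CLG},
\begin{equation}\label{eq:Z}
Z(1)=\frac{2-\sqrt3}4,\qquad Z(m)=\frac{6^m\,(2m-5)!!}{8\sqrt3\;m!}\quad(m\geq2),
\end{equation}
with $(-1)!!=1$. Equivalently, the numbers $q_k=12^{-k}Z(k+1)$, $k\geq 0$, have generating function $\frac12+\sa\big((1-s)^{3/2}-1\big)/s$. Hence
\begin{equation}\label{eq:q}
\sum_{k\geq0}q_k=\frac12-\sa,\qquad\sum_{k\geq0}kq_k=\sa,\qquad q_k\sim\st\,k^{-5/2},\qquad\varphi(m)\coloneqq\frac{12^m}{Z(m)}\sim\frac{12}{\st}\,m^{5/2}.
\end{equation}

\subsection{The tree of holes}

With a triangulation $\mathbf t$ of a polygon we associate a finite tree $\T$. Its nodes, called \emph{holes}, are triangulations of polygons contained in $\mathbf t$, and its ancestor is $\mathbf t$ itself. We write a hole $h$ of boundary length $|h|=m$ as the list $(v_1,\dots,v_m)$ of its boundary vertices in cyclic order, the root edge going from $v_m$ to $v_1$. To \emph{peel} $h$ is to remove the triangle incident to its root edge. There are three cases.
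\begin{itemize}
\item[($\mathsf V$)] The hole is trivial. Then there is no such triangle, and $h$ has no child.
\item[($\mathsf C$)] The third vertex of the triangle is an inner vertex $w$ of $h$. The only child is $(v_1,\dots,v_m,w)$.
\item[($\mathsf G_j$)] The third vertex is $v_j$, with $1\leq j\leq m$. The two children are $(v_1,\dots,v_j)$ and $(v_j,\dots,v_m)$.
\end{itemize}
Each child is thus rooted at a side of the removed triangle. This is Tutte's classical decomposition, which is bijective. Since the weights are multiplicative, under $\P^{(m)}$ the cases $\mathsf C$ and $\mathsf G_j$ have respective probabilities
\begin{equation}\label{eq:step}
\frac{Z(m+1)}{12\sqrt3\,Z(m)}\qquad\text{and}\qquad\frac{Z(j)Z(m+1-j)}{Z(m)},
\end{equation}
and, given the case, the children are independent Boltzmann triangulations. We call this the \emph{branching property}.

With our way of rooting the children, the exploration proceeds by layers. Heights are always measured in $\mathbf t$. Let $H(h)$ be the height of the first vertex $v_1$ of $h$, and let $h^-$ be the parent of $h$. We agree that $H(h^-)=-1$ when $h$ is the ancestor.

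\begin{lemma}\label{lem:layers}
\textup{(i)} In every hole $h$, the heights of $v_1,\dots,v_m$ are non-decreasing and at most $H(h)+1$. In case $\mathsf C$, the vertex $w$ has height $H(h)+1$.

\textup{(ii)} The cycles at height $r$ are the boundaries of the holes $h$ such that $H(h^-)<r\leq H(h)$.
\end{lemma}

\begin{proof}
(i) The first assertion holds for the ancestor. Suppose that it holds for $h$. A path from an inner vertex of $h$ to the boundary of $\mathbf t$ must meet the boundary of $h$, so the inner vertices of $h$ have height at least $H(h)+1$. As $w$ is adjacent to $v_1$, its height is exactly $H(h)+1$. The first assertion thus passes to the children in all cases.

(ii) The case $r=0$ is clear, so let $r\geq1$. By (i), $H$ does not decrease along branches. Peel all the holes with $H<r$, and no other. The holes that are left are those with $H(h^-)<r\leq H(h)$. The explored part is built from the external face by attaching a triangle, or closing a $2$-gon, along the root edge of each peeled hole. This edge and this triangle contain a vertex of height less than $r$, namely $v_1$. Conversely, all the vertices of the holes that are left, inner or not, have height at least $r$. So every triangle with a vertex of height less than $r$ has been attached, and every edge with such an endpoint has been glued. The explored part is therefore $B_r$.
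\end{proof}

\subsection{A many-to-one formula}

The list of a child is obtained from that of its parent by one of the following \emph{moves}: append a vertex, delete the first $k$ vertices, or delete the last $k$ vertices. Here $k\geq0$, and the two deletions count as different moves even when $k=0$. A hole is specified by its \emph{address}, the sequence of moves that leads to it from the ancestor.

Given an initial length $m$ and a sequence of moves, define the front $F$ and the rear $R$ as follows. Start from $F_0=0$ and $R_0=m$. The three types of moves respectively add $1$ to $R$, add $k$ to $F$, and subtract $k$ from $R$. After $n$ moves the list occupies the positions $F_n+1,\dots,R_n$, and its length is
\[
P_n=R_n-F_n .
\]
Under $\Q^{(m)}$, let the moves be independent, the three types having respective probabilities $2\sa$, $q_k$ and $q_k$. By \eqref{eq:q} these add up to $1$, the walks $F$ and $R$ both have drift $\sa$, and $P$ is a centered random walk on $\mathbb Z$ started from $m$.

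\begin{proposition}[Many-to-one formula]\label{prop:mto}
For every sequence $\omega$ of $n$ moves,
\begin{equation}\label{eq:mto}
\P^{(m)}(\omega\text{ is the address of a hole})=\frac{\varphi(m)}{\varphi(P_n)}\;\Q^{(m)}(\text{the first $n$ moves are }\omega)
\end{equation}
if $P_1,\dots,P_n\geq1$, and the left-hand side vanishes otherwise. In particular,
\begin{equation}\label{eq:super}
\E^{(m)}\Big[\sum_{h\text{ child of the ancestor}}\varphi(|h|)\Big]=\varphi(m)\,\Q^{(m)}(P_1\geq1)\leq\varphi(m).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:step}, a child is obtained by appending a vertex with probability $2\sa\,\varphi(m)/\varphi(m+1)$. For $k<m$, a child is obtained by deleting $k$ vertices at a prescribed end with probability
\[
\frac{Z(k+1)Z(m-k)}{Z(m)}=q_k\,\frac{\varphi(m)}{\varphi(m-k)} .
\]
This is the case $n=1$. By the branching property these probabilities multiply along a branch, and the ratios telescope.
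\end{proof}

\subsection{The stable limit of the walk}

Let $\D$ be the space of real c\`adl\`ag paths on $\R_+$ with the $J_1$ topology. We use the stable functional limit theorem \cite[Section 4.5]{Whi} in the following form. Consider a centered random walk whose steps are bounded above, and are smaller than $-y$ with probability asymptotic to $\frac23c\,y^{-3/2}$. After speeding up time by $p^{3/2}$ and dividing space by $p$, it converges in $\D$ to the centered stable process with L\'evy measure $c\,|y|^{-5/2}\ind_{y<0}\,\dd y$. By \eqref{eq:q}, this applies to $\sa n-F_n$ and to $R_n-\sa n$ with $c=\st$, and to $P_n$ with $c=2\st$.

Let $S$ be the stable process with $c=2\st$, started from $x>0$, and let $\sigma_y=\inf\{t:S_t\leq y\}$. It passes below any fixed level $y<x$ by a jump \cite[Chapters III and VIII]{BeLP}: almost surely,
\begin{equation}\label{eq:jump}
\sigma_y<\infty\qquad\text{and}\qquad S_{\sigma_y}<y<\inf_{t<\sigma_y}S_t .
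\end{equation}
From now on $\eps\in(0,1)$, $p\geq2/\eps$, and $\sigma=\min\{n:P_n\leq\eps p\}$. By \eqref{eq:jump}, stopping at the first passage below $\eps$ is continuous at almost every path of $S$. Hence, under $\Q^{(m)}$ with $m/p\to x>\eps$,
\begin{equation}\label{eq:stopped}
\Big(p^{-3/2}\sigma,\ p^{-1}P_\sigma,\ \big(p^{-1}P_{\lfloor p^{3/2}t\rfloor\wedge\sigma}\big)_{t\geq0}\Big)\quad\xrightarrow[p\to\infty]{(d)}\quad\Big(\sigma_\eps,\ S_{\sigma_\eps},\ (S_{t\wedge\sigma_\eps})_{t\geq0}\Big).
\end{equation}

The next lemma relates $S$ to $\Psi$. Let $\zeta$ be the first time $t$ such that $S_t\leq S_{t-}/2$. By \eqref{eq:jump}, $\zeta\leq\sigma_0$. Define a process $\chi$, killed at time $J_\zeta$, by
\[
S_t=x\,\e^{\chi(J_t)}\quad\text{for }t<\zeta,\qquad\text{where}\quad J_t=2\st\int_0^tS_s^{-3/2}\,\dd s .
\]

\begin{lemma}\label{lem:psi}
The process $\chi$ is a killed L\'evy process with Laplace exponent
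\[
\psi(q)=\int_0^\infty\big((1-y)^q\,\ind_{y<1/2}-1+qy\big)\,y^{-5/2}\,\dd y,
\]
and $\psi(q-\frac52)=\Psi(q)$ for every $q$.
\end{lemma}

\begin{proof}
By scaling, the generator of $S$ killed at $\zeta$ maps the function $z^q$ to $2\st\,\psi(q)z^{q-3/2}$. It\^o's formula then shows that $\ind_{t<\zeta}\,S_t^q\,\e^{-\psi(q)J_t}$ is a local martingale. For imaginary $q$, it is bounded until $J$ reaches any given value. By optional stopping, $\ind_{u<J_\zeta}\,\e^{q\chi(u)-u\psi(q)}$ is a martingale in the time-changed filtration, which proves the first assertion.

For the second one, subtract from $\psi(q-\frac52)$ the integral in the definition of $\Psi(q)$, written in the variable $y=1-x$. The result is the limit as $\delta\to0$ of
\[
\int_\delta^{1/2}\frac{1-qy}{(y(1-y))^{5/2}}\,\dd y-\int_\delta^\infty\frac{1+(\frac52-q)y}{y^{5/2}}\,\dd y .
\]
The second integral equals $\frac23\delta^{-3/2}+(5-2q)\delta^{-1/2}$. With $s=y/(1-y)$, the first one is
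\[
\int_{\delta/(1-\delta)}^1\Big(\frac{(1+s)^3}{s^{5/2}}-q\,\frac{(1+s)^2}{s^{3/2}}\Big)\dd s=\frac23\delta^{-3/2}+(5-2q)\delta^{-1/2}-\frac83q+o(1).
\]
The limit is $-\frac83q$, as required.
\end{proof}

\subsection{Scaling limit of the locally largest branch}

The \emph{main child} of a hole is its longest child; in case of a tie we take $(v_1,\dots,v_j)$. Starting from the ancestor, follow main children until a hole of length at most $\eps p$ is reached. This happens because $\T$ is finite and its leaves have length $2$. Let $Y^p$ be the step function that takes in turn the values $|h|/p$ of the holes visited before that moment, each during a time $\sa/(|h|\sqrt p)$, and then stays at $0$.

\begin{proposition}\label{prop:main}
If $m/p\to x>\eps$, then $Y^p$ under $\P^{(m)}$ converges in distribution in $\D$ to the process $Y$ obtained from $X(\frac{2\st}\sa\,\cdot)$, started from $x$, by sending it to $0$ when it first enters $[0,\eps]$. Almost surely $Y$ has no jump of size exactly $\eps$, and $Y$ has no fixed time of discontinuity.
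\end{proposition}

\begin{proof}
Define $Y^p$ from $P_0,\dots,P_{\sigma-1}$ in the same way. Let $G$ be the event that each of the first $\sigma$ moves leads to a main child. Summing \eqref{eq:mto}, we get for every bounded continuous $\Phi:\D\to\R$
\begin{equation}\label{eq:tilt}
\E^{(m)}\big[\Phi(Y^p)\big]=\Q^{(m)}\Big[\Phi(Y^p)\,\frac{\varphi(m)}{\varphi(P_\sigma)}\,;\ G\Big].
\end{equation}
We pass to the limit in the right-hand side using \eqref{eq:stopped}.

Until it is sent to $0$, the path $Y^p$ is the path $z(t)=p^{-1}P_{\lfloor p^{3/2}t\rfloor}$ reparametrized by the clock $\int_0^t\sa\,\dd s/z(s)$. Up to the passage below $\eps$, this clock converges uniformly to the continuous and strictly increasing clock $\int_0^t\sa\,\dd s/S_s$. Hence $Y^p$ converges, jointly with \eqref{eq:stopped}, to the path $Y^S$ built from $S$ by the same rule.

The lengths of two siblings add up to the length of their parent plus one. So, with $\rho=\min_{i<\sigma}P_{i+1}/P_i$,
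\[
\Big\{\rho>\frac12+\frac1{2\eps p}\Big\}\subset G\subset\Big\{\rho>\frac12\Big\}.
\]
Jointly with \eqref{eq:stopped}, $\rho$ converges to $\min_{t\leq\sigma_\eps}S_t/S_{t-}$, which is almost surely different from $\frac12$ because the L\'evy measure has no atom. Thus $\ind_G$ converges to $\ind_{\sigma_\eps<\zeta}$. On $G$ we have $P_\sigma\geq\eps p/2$, so the ratio in \eqref{eq:tilt} is bounded. By \eqref{eq:q}, we conclude that \eqref{eq:tilt} tends to
\[
\E\big[\Phi(Y^S)\,(S_{\sigma_\eps}/x)^{-5/2}\,;\ \sigma_\eps<\zeta\big].
\]

The weight in this formula is the value of $\e^{-5\chi/2}$ at the first passage of $\chi$ below $\log(\eps/x)$, and it is $0$ if $\chi$ is killed earlier. Since $\psi(-\frac52)=\Psi(0)=0$, this is an Esscher transform at a stopping time \cite[Section 3.3]{Kyp}. It turns $\chi$ into the L\'evy process with exponent $\psi(\cdot-\frac52)=\Psi$, that is $\xi$, stopped at its own passage time, which is finite. The clock of $Y^S$ is $\sa\,\dd t/S_t=\frac\sa{2\st}S_t^{1/2}\dd J_t$. Comparing with \eqref{eq:X}, we see that the limit is $\E[\Phi(Y)]$.

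In particular, the law of $Y$ is absolutely continuous with respect to that of $Y^S$. By \eqref{eq:jump}, $Y$ therefore has no jump of size $\eps$, and it is sent to $0$ at a jump time of $X(\frac{2\st}\sa\,\cdot)$. Being a Feller process, $X$ has no fixed time of discontinuity, so neither does $Y$.
\end{proof}

\section{Heights and cutoff}\label{sec:cut}

We now work under $\P^{(p)}$. A hole is \emph{kept} if it and all its ancestors have length greater than $\eps p$, and it is \emph{lost} otherwise. By Lemma \ref{lem:layers}, these words also apply to the cycles at any height. We first locate the kept holes, and then show that the lost ones are negligible.

\subsection{Heights of the kept holes}

Let $I(h)$ be the sum of $\sa/|g|$ over all ancestors $g$ of $h$, including $h$ itself.

\begin{proposition}\label{prop:height}
For fixed $\eps$, let $D_p=\max\{|H(h)-I(h)|:h\text{ kept}\}$. Then $D_p/\sqrt p\to0$ in probability.
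\end{proposition}

\begin{proof}
We first express $H$ in terms of the moves. Along a branch, let $H_n$ and $I_n$ be the values of $H$ and $I$ after $n$ moves, and let $\theta_r$ be the first $n$ with $H_n=r$. By Lemma \ref{lem:layers}(i), all the vertices of the list have height $r$ at time $\theta_r$, and those appended later are higher. At a time $n\geq\theta_r$, the vertices of height $r$ still in the list are thus those at the positions $j$ with $F_n<j\leq\min_{\theta_r\leq i\leq n}R_i$. Therefore
\begin{equation}\label{eq:theta}
\theta_0=0,\qquad\theta_{r+1}=\min\Big\{n>\theta_r:\ F_n\geq\min_{\theta_r\leq i\leq n}R_i\Big\}.
\end{equation}
This also defines $H_n$ under $\Q^{(p)}$, for $n<\sigma$.

Fix $\delta>0$. Summing \eqref{eq:mto} over the addresses of kept holes at which $|H-I|$ exceeds $\delta\sqrt p$ for the first time along their branch, we get
\[
\P^{(p)}(D_p>\delta\sqrt p)\leq\frac{\varphi(p)}{\min_{m>\eps p}\varphi(m)}\;\Q^{(p)}\Big(\max_{n<\sigma}|H_n-I_n|>\delta\sqrt p\Big).
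\]
The ratio is bounded in $p$ by \eqref{eq:q}, so it suffices to show that the last probability tends to $0$.

Fix $\gamma>0$. The variables $p^{-3/2}\sigma$ are tight, and the rescaled walks $F_n-\sa n$ and $R_n-\sa n$ are tight in $\D$. So there is $K\geq1$ such that, with probability at least $1-\gamma$,
\begin{equation}\label{eq:K}
\sigma\leq Kp^{3/2}\qquad\text{and}\qquad|F_n-\sa n|,\ |R_n-\sa n|\leq Kp\quad\text{for all }n\leq\sigma.
\end{equation}
Choose $\eta\in(0,\eps/8)$ with $4\eta K/\eps^2<\delta$. By the criterion for tightness in $\D$ \cite[Theorem 16.8]{Bil}, there is an $N$, independent of $p$, such that the following holds with probability at least $1-\gamma$. The integers of $[0,Kp^{3/2}]$ can be split into at most $N$ intervals, on each of which $F_n-\sa n$ and $R_n-\sa n$ oscillate by at most $\eta p$. We assume that both events occur and that $\eta p\geq\sa$. The rest of the argument is deterministic.

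Fix $n<\sigma$, and split the sum $I_n=\sum_{i=0}^n\sa/P_i$ into $H_n+1$ \emph{layers} according to the value $r$ of $H_i$. If $i$ belongs to layer $r$, then $F_i<R_{\theta_r}$, so $\sa(i-\theta_r)\leq2Kp$ by \eqref{eq:K}. Since $P_i>\eps p$, every layer contributes at most $3K/\eps$ to $I_n$.

Call layer $r$ \emph{regular} if $r<H_n$ and the times $s=\theta_r$ and $s'=\theta_{r+1}$ lie in the same interval. At most $N$ layers are not regular. For a regular layer, \eqref{eq:theta} gives
\begin{gather*}
F_s+\sa(s'-s)+\eta p\ \geq\ F_{s'}\ \geq\ \min_{s\leq i\leq s'}R_i\ \geq\ R_s-\eta p,\\
F_s+\sa(s'-1-s)-\eta p\ \leq\ F_{s'-1}\ <\ R_s .
\end{gather*}
Hence $|\sa(s'-s)-P_s|\leq2\eta p$. For $s\leq i<s'$ we also have $|P_i-P_s|\leq2\eta p$, so that $|\sa(s'-s)/P_i-1|\leq4\eta/\eps$. Averaging over $i$, we find
\[
\Big|\sum_{i=s}^{s'-1}\frac{\sa}{P_i}-1\Big|\leq\frac{4\eta}\eps\leq\frac12 .
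\]
In particular, there are at most $2I_n\leq K\sqrt p/\eps$ regular layers. Summing over all layers,
\[
|I_n-(H_n+1)|\leq\frac{4\eta K}{\eps^2}\sqrt p+\frac{3KN}\eps .
\]
For large $p$, this gives $|H_n-I_n|\leq\delta\sqrt p$ for every $n<\sigma$. Since $\gamma$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Weight of the lost cycles}

\begin{proposition}\label{prop:lost}
Let $W(r)$ be the sum of the $\frac52$-th powers of the lengths of the lost cycles at height $r$. For every $\delta>0$,
\[
\lim_{\eps\to0}\ \limsup_{p\to\infty}\ \P^{(p)}\Big(\sup_{r\geq0}W(r)>\delta p^{5/2}\Big)=0 .
\]
\end{proposition}

\begin{proof}
First peel all the kept holes. Then peel the lost holes one at a time, always choosing an available hole with the smallest value of $H$. Let $M_n$ be the sum of $\varphi(|h|)$ over the holes that are available after $n$ steps of this second stage. By the branching property and \eqref{eq:super}, $M$ is a nonnegative supermartingale. Its initial value is a sum over the lost holes whose parent is kept, so \eqref{eq:mto} gives
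\[
\E^{(p)}[M_0]=\varphi(p)\,\Q^{(p)}(P_\sigma\geq1).
\]
At the first step when no available hole has $H<r$, all the lost cycles at height $r$ are boundaries of available holes, by Lemma \ref{lem:layers}(ii). By \eqref{eq:q} and the maximal inequality, there is therefore an absolute constant $C$ such that
\[
\P^{(p)}\Big(\sup_{r\geq0}W(r)>\delta p^{5/2}\Big)\leq\frac C\delta\,\Q^{(p)}(P_\sigma\geq1).
\]
Finally, \eqref{eq:stopped} and \eqref{eq:jump}, with $x=1$, show that
\[
\limsup_{p\to\infty}\Q^{(p)}(P_\sigma\geq1)\leq\P(S_{\sigma_\eps}\geq0)\leq\P\Big(\inf_{t<\sigma_0}S_t\leq\eps\Big)\xrightarrow[\eps\to0]{}0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We apply the same cutoff to the growth-fragmentation, prove the convergence for fixed $\eps$, and then let $\eps\to0$. We use several times that ranking two nonnegative families does not increase their $\ell^{5/2}$ distance \cite[Theorem 3.5]{LL}.

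\subsection{The cell system with cutoff}

Define $\mathbf X^\eps$ like $\mathbf X$, except that a cell is removed, together with its future offspring, as soon as its size is at most $\eps$. This may happen at birth. A daughter is never larger than her mother just after the division, so a daughter born at the jump that removes her mother is removed as well. The following lemma is a consequence of the estimates of \cite{BeGF}, and we include the short proof.

\begin{lemma}\label{lem:cont}
Almost surely, $\mathbf X^\eps$ involves finitely many cells, and $\sup_t\|\mathbf X(t)-\mathbf X^\eps(t)\|_{5/2}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:psi}, $\Psi(\frac52)=\psi(0)=-\int_{1/2}^\infty y^{-5/2}\dd y$. Consider a cell of initial size $1$. By the compensation formula, the sum of the $\frac52$-th powers of the initial sizes of its daughters has mean
\[
\int_0^\infty\e^{u\Psi(5/2)}\,\dd u\int_{1/2}^1x^{-5/2}\,\dd x=1-2^{-3/2}.
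\]
By scaling, the corresponding mean for generation $n$ is $(1-2^{-3/2})^n$. Moreover $\Psi(q)<0$ for some $q>\frac52$. Then $\e^{q\xi}$ is a supermartingale, so $\P(\sup\e^\xi>y)\leq y^{-q}$ and $\E[\sup\e^{5\xi/2}]<\infty$. It follows that the sum, over all cells, of the $\frac52$-th powers of their maximal sizes has a finite mean.

This proves the first assertion. The size of each cell is bounded away from $0$ on compact subintervals of its life, and tends to $0$ at its death. Hence the effect of the cutoff on any given cell tends to $0$ uniformly in time, and the second assertion follows by dominated convergence.
\end{proof}

\subsection{Scaling limit of the kept cycles}

Let $\mathbf L^{(p),\eps}(r)$ be the ranked sequence of the lengths of the kept cycles at height $\lfloor r\rfloor$.

\begin{proposition}\label{prop:kept}
For fixed $\eps$, the process $p^{-1}\mathbf L^{(p),\eps}(\sqrt p\;\cdot)$ converges in distribution to $\mathbf X^\eps(\frac{2\st}\sa\,\cdot)$, for the $J_1$ topology on paths with values in $\ell^\downarrow_{5/2}$.
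\end{proposition}

We shall need three standard properties of the $J_1$ topology, see \cite[Section VI.2]{JS} and \cite[Theorem 13.2.2]{Whi}.
\begin{itemize}
\item[(a)] Suppose that $z^p\to z$ in $\D$, that $\eps_p\to\eps$, and that $z$ has no jump of size $\eps$. Then, up to any continuity time of $z$, the number, times and sizes of the jumps of $z^p$ larger than $\eps_p$ converge to those of the jumps of $z$ larger than $\eps$.
\item[(b)] Paths $z^p$ in $\R^d$ converge to $z$ if they converge coordinatewise and, for each $t>0$, there are times $t_p\to t$ such that $\Delta z^p(t_p)\to\Delta z(t)$. Given coordinatewise convergence, such times exist whenever at most one coordinate of $z$ jumps at $t$.
\item[(c)] If $z^p\to z$, then $z^p(\lfloor\sqrt p\;\cdot\rfloor/\sqrt p)\to z$.
\end{itemize}

\begin{proof}
\emph{Cells.} Partition the kept holes into \emph{cells}, that is, maximal chains in which each hole is the main child of the previous one. We label cells by finite words of positive integers. The cell $\varnothing$ contains the ancestor, and $u1,u2,\dots$ are the cells that branch off the cell $u$, in order of appearance. Let $Y^p_u$ be the step function associated with the cell $u$ as in Proposition \ref{prop:main}, with $Y^p_u=0$ if there is no such cell.

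A downward jump of $Y^p_u$ of size $y$, other than the final jump to $0$, creates a hole of length $py+1$. This hole starts a daughter cell if and only if $y>\eps-1/p$. The final jump starts no cell, because the longest child is then lost. Label in the same way the cells of $\mathbf X^\eps(\frac{2\st}\sa\,\cdot)$. Write $b_u$ for their birth times and $Y_u$ for their sizes as functions of age.

List all the words so that each comes after its parent. By the branching property, given the earlier cells, $Y^p_{uj}$ has the law considered in Proposition \ref{prop:main}, with an initial length that is read from the jumps of $Y^p_u$. The same description holds in the limit. All these paths take values in $\{0\}\cup(\eps,\infty)$ and are absorbed at $0$, so (a) applies to their whole lifetimes. By induction along the list, Proposition \ref{prop:main} and (a) show that $(Y^p_u)_u$ converges in distribution to $(Y_u)_u$ in the product topology.

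By Proposition \ref{prop:height} and Skorokhod's representation theorem, we may assume that this convergence and $D_p/\sqrt p\to0$ both hold almost surely. The set $U$ of the labels of the limiting cells is finite by Lemma \ref{lem:cont}. By (a), for large $p$ it is also the set of labels of the discrete cells.

\emph{From ages to heights.} For $u\in U$, let $Z_u(t)=Y_u(t-b_u)\ind_{t\geq b_u}$. Consider the path that equals $|h|/p$ when $I(h^-)\leq t\sqrt p<I(h)$ for a hole $h$ of the cell $u$, and equals $0$ otherwise; here $I(h^-)=0$ for the ancestor. This path is $Y^p_u$ delayed by a birth time, which tends to $b_u$ by (a). So it converges to $Z_u$ in $\D$.

Define $Z^p_u$ by the same rule, with $I$ replaced by
\[
I'(h)=H(h)+1-2^{-n-1},\qquad\text{where $n$ is the generation of $h$ in $\T$.}
\]
Both $I$ and $I'$ increase strictly along branches, and $|I-I'|\leq D_p+1$ on kept holes. Thus $Z^p_u$ is obtained from the previous path by a piecewise linear time change that is within $(D_p+1)/\sqrt p$ of the identity. Hence $Z^p_u\to Z_u$ in $\D$. Moreover, for an integer $r\geq0$, the condition $I'(h^-)\leq r<I'(h)$ is equivalent to $H(h^-)<r\leq H(h)$. By Lemma \ref{lem:layers}(ii),
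\begin{equation}\label{eq:rank}
p^{-1}\mathbf L^{(p),\eps}(r)\ \text{ is the ranked version of }\ \big(Z^p_u(r/\sqrt p)\big)_{u\in U}.
\end{equation}

\emph{Joint convergence.} Condition on all the limiting cells except $u$ and its descendants. Then $b_u$ is determined, and $Y_u$ has no fixed time of discontinuity by Proposition \ref{prop:main}. Almost surely, therefore, two distinct cells of positive age never jump simultaneously. So, if several coordinates of $(Z_u)_{u\in U}$ jump at time $t$, then $t=b_{uj}$ for some $uj\in U$, and these coordinates are exactly $u$ and $uj$.

In that case, let $h$ be the parent of the first hole of the discrete cell $uj$, and let $t_p=I'(h)/\sqrt p$. Then $t_p\to t$ and
\[
\Delta Z^p_{uj}(t_p)=Y^p_{uj}(0)\to\Delta Z_{uj}(t),\qquad\Delta Z^p_u(t_p)=\tfrac1p-Y^p_{uj}(0)\to\Delta Z_u(t).
\]
The jumps of the other coordinates at $t_p$ tend to $0$, since their limits are continuous at $t$. By (b), $(Z^p_u)_{u\in U}$ converges to $(Z_u)_{u\in U}$ as a path in $\R^U$. We conclude by (c), \eqref{eq:rank} and the continuity of ranking.
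\end{proof}

\subsection{Removing the cutoff}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\|\mathbf L^{(p)}(r)-\mathbf L^{(p),\eps}(r)\|_{5/2}^{5/2}\leq W(\lfloor r\rfloor)$. By Proposition \ref{prop:lost}, for every $\delta>0$,
\[
\lim_{\eps\to0}\ \limsup_{p\to\infty}\ \P^{(p)}\Big(\sup_{r\geq0}\ p^{-1}\big\|\mathbf L^{(p)}(r)-\mathbf L^{(p),\eps}(r)\big\|_{5/2}>\delta\Big)=0 .
\]
By Lemma \ref{lem:cont}, $\mathbf X^\eps$ converges uniformly to $\mathbf X$ in $\ell^\downarrow_{5/2}$, almost surely; in particular $\mathbf X$ is c\`adl\`ag in this space. The uniform distance dominates the Skorokhod distance. Proposition \ref{prop:kept} and the usual approximation theorem for weak convergence \cite[Theorem 3.2]{Bil} therefore give the convergence in $\ell^\downarrow_{5/2}$. The convergence in $\ell^\downarrow_3$ follows, since $\|\cdot\|_3\leq\|\cdot\|_{5/2}$.
\end{proof}

\end{document}
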